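\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\DEF#1{\textbf{\emph{#1}}}
\def\eps{\varepsilon}
\DeclareMathOperator{\loglog}{loglog}
\DeclareMathOperator{\sky}{sky}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\thr}{thr}
\DeclareMathOperator{\st}{st}

\begin{document}

\title{Tight Bounds for Representative Skylines and $k$-Center\\ Along a Pareto Front for Many Values of $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{distance-based representative skyline} of a planar point set consists of $k$ points of
its skyline (Pareto front) that minimize the largest distance from a skyline point to its nearest
representative. Cabello asked for the complexity of finding the optimal value for a whole set of
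values of $k$. We show that, for $m$ values of $k$ and a skyline with $h$ points, this can be done
in $h^{1+o(1)}\sqrt m$ time. In particular, all values of $k$ together take $h^{3/2+o(1)}$ time.
Our main result is that the bound is tight, up to the $h^{o(1)}$ factor, over the whole range of $m$.
This holds unconditionally for algorithms that use the distances as a monotone black box.
For arbitrary algorithms, and even for points on a line, a polynomial improvement would give an
exponential speedup for the satisfiability of Boolean formulas of exponential size.
\end{abstract}

\section{Introduction}
Let $P$ be a set of $n$ points in the plane. Its \DEF{skyline} or \DEF{Pareto front}, $\sky(P)$,
consists of the points $p\in P$ such that no other point of $P$ is at least as large as $p$ in
both coordinates. We write $h=|\sky(P)|$ and denote the Euclidean distance by $d$.
For a positive integer $k$, let
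\[
  \opt(P,k):=\min_{Q\subseteq\sky(P),~|Q|\le k}~~\max_{p\in\sky(P)}~~\min_{q\in Q}~d(p,q).
\]
This is the value of the discrete $k$-center problem for $\sky(P)$.

We study the following problem: given $P$ and a set $K\subseteq\{1,\dots,h\}$ with $m$ elements,
compute $\opt(P,k)$ for each $k\in K$. When $K=\{1,\dots,h\}$ we call the output the
\DEF{trade-off curve} of $P$. We ask for values because the optimal solutions may have total size
$\Theta(h^2)$. Any one of them can be recovered from its value in $O(k\log h)$ time.

\paragraph{Motivation.}
Tao, Ding, Lin and Pei~\cite{TaoDLP} proposed $\opt(P,k)$ as a way to summarize a large skyline
in a database, and Dupin, Nielsen and Talbi~\cite{DupinNT} studied it for multiobjective
optimization. In both settings $k$ is chosen by a user, who has to weigh the size of the summary
against its error. The information needed for this choice is the trade-off curve.
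Cabello~\cite{Cabello} closes his paper by asking whether the instances for different $k$ can
share work, and what the complexity of the problem with a set $K$ is.

The question is already interesting for collinear points. There it concerns one-dimensional
$k$-center, whose decision version is solved by a textbook greedy algorithm. One might expect
that such a problem can be solved for all $k$ in near-linear time.

\paragraph{Previous algorithms.}
The skyline can be computed and sorted in $O(n\log h)$ time~\cite{KirkpatrickS}; the bounds below
do not include this step. For a single $k$, the known bounds include $O(kh)$ by dynamic
programming~\cite{TaoLong}, $O(k^2\log^3h)$ by Mao et al.~\cite{Mao}, and $O(h\log h)$ by
Cabello~\cite{Cabello}. For sorted collinear points, Frederickson~\cite{Frederickson} achieves
$O(h)$. For a set $K$ these results give $O(h\max K)$ or about $hm$ time, which is quadratic for
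the trade-off curve. We are not aware of a previous lower bound beyond the cost of sorting.

\paragraph{Our contribution.}
We answer Cabello's question with three results.
\begin{itemize}
\item The values for all $k\in K$ can be computed deterministically in
  $O(n\log h)+h^{1+o(1)}\sqrt m$ time. For polynomially bounded integer coordinates the
  $h^{o(1)}$ factor is polylogarithmic (Theorem~\ref{thm:upper}).
\item Our algorithm uses only one property of the distances, namely that they grow monotonically
  along the skyline. Every algorithm of this kind, even a randomized one, has to inspect
  $\Omega(h\sqrt m)$ distances when $m\le h^{1-\eps}$, and $h^{3/2-o(1)}$ distances for the
  trade-off curve (Theorem~\ref{thm:blackbox}). This bound is unconditional.
\item Fix $0<\alpha\le1$. Suppose that some algorithm, of any kind, handles $m\le h^\alpha$ values
  in $O(h^{1+\alpha/2-\eps})$ time for collinear points with integer coordinates. Then, for some
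  $\eta>0$, the satisfiability of Boolean formulas with $\nu$ variables and size $2^{\eta\nu}$
  can be decided in $O(2^{(1-\eta)\nu})$ time (Theorem~\ref{thm:formula}).
\end{itemize}
It follows that our trade-off between preprocessing and query time is optimal in the same sense.
We also obtain an $h^{1/2-o(1)}$ conditional lower bound for maintaining an exact $k$-center on a
line under insertions.

The 3SUM and APSP hypotheses were recently refuted~\cite{AlmanV}, and the Exponential Time
Hypothesis and its strong form were announced to be false; see~\cite{Brunner,Chukhin}.
We rely on none of them. Satisfiability of large formulas was introduced as a source of hardness
by Abboud, Hansen, Vassilevska Williams and Williams~\cite{AbboudHVW}. We know of no algorithm
with the running time stated above. As explained in~\cite{AbboudHVW}, a deterministic one would
imply that $\mathsf{E}^{\mathsf{NP}}$ does not have formulas of size $2^{o(\nu)}$.

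The lower bounds are the main part of the paper, and the idea behind them is as follows.
On a nearly uniform grid, the greedy algorithm moves along an arithmetic progression.
There are about $b^2$ progressions with difference close to $b$. Each has about $h/b$ terms, which
gives $hb=h\sqrt m$ steps in total for $m=b^2$. The difficulty is to make all these steps matter.
The greedy algorithm always starts at the first point, and it reports only the number of disks,
so a shift by one grid cell is usually invisible. We construct a set of about $b^2$ points that,
depending on the radius, sends the greedy algorithm onto any one of about $b^2$ progressions.
A mirrored set at the other end turns a shift by one cell into an additional disk.

The algorithm combines known ideas. Tabulating the short greedy steps in a dynamic forest, and
searching for the long ones, is known from programming contests~\cite{Codeforces}.
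The recursive form of parametric search~\cite{Megiddo} is in the spirit of Han, Narahari and
Choi~\cite{HanNC}. Arithmetic progressions were used as a source of hardness for other problems
by Dudek et al.~\cite{Dudek}.

\paragraph{Organization of the paper.}
Section~\ref{sec:basic} recalls the greedy algorithm, and Section~\ref{sec:upper} gives the upper
bound. In Section~\ref{sec:steer} we construct the point sets that steer the greedy algorithm.
We use them in Section~\ref{sec:lower} to prove the two lower bounds.
Section~\ref{sec:discussion} contains consequences and open questions.

\section{Basic tools}
\label{sec:basic}
We identify the points of $\sky(P)$, from left to right, with $1,\dots,h$, and we write $\opt(k)$
when $P$ is clear. By \cite[Lemma~1]{Cabello} and symmetry,
\begin{equation}\label{eq:monotone}
  d(i,j)<d(i,l)\quad\text{and}\quad d(j,l)<d(i,l)\qquad\text{whenever } i<j<l.
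\end{equation}
A symmetric function $d$ on pairs from $\{1,\dots,h\}$ is \DEF{monotone} if it satisfies
\eqref{eq:monotone}, vanishes on the diagonal and is positive elsewhere. Everything in this section
holds for any monotone $d$.

For integers $0\le x<y\le h$ define the \DEF{cost}
\[
  c(x,y):=\min_{x<i\le y}\max\{d(x+1,i),\,d(i,y)\}.
\]
It is the smallest radius with which one of the points $x+1,\dots,y$ covers all of them.
A binary search finds it in $O(\log h)$ time. We have $c(x,x+1)=0$, and the cost does not increase
when we pass to a subinterval: if the center is lost, we replace it by the nearer endpoint.
For $\lambda\ge0$ and $x<h$ let
\[
  \nxt_\lambda(x):=\max\{y\mid c(x,y)\le\lambda\},
\]
and let $\nxt_\lambda(h):=h$. This function is nondecreasing in $x$ and in $\lambda$.

The \DEF{greedy algorithm} with radius $\lambda$ iterates $\nxt_\lambda$ starting from $0$.
Its \DEF{front} is the first point not yet covered. In one \DEF{step}, it takes as center the last
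point within distance $\lambda$ of the front, and covers all points within distance $\lambda$ of
this center. The \DEF{backward} greedy algorithm does the same from the right end.

\begin{lemma}\label{le:greedy}
  Let $k_1,k_2\ge0$ and $k_1+k_2\ge1$. Then $\opt(k_1+k_2)\le\lambda$ if and only if $k_1$ steps of
  the greedy algorithm and $k_2$ steps of the backward greedy algorithm together cover all points.
\end{lemma}
\begin{proof}
  Sufficiency is clear. For necessity, take a solution and assign each point to its nearest center,
  breaking ties to the left. By \eqref{eq:monotone} we get at most $k_1+k_2$ intervals, each of cost
  at most $\lambda$. By induction, the first $j$ intervals are covered by $j$ greedy steps.
  The same holds from the right.
\end{proof}

We identify a finite set $X$ of real numbers with the collinear skyline
$\{(3x/5,-4x/5)\mid x\in X\}$, which has the same distances. To \DEF{pad} $X$ with $j$ points means
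to append $j$ points on the right, with gaps larger than the diameter of $X$. Each new point needs
its own center, so the padded set $X'$ satisfies $\opt(X',k+j)=\opt(X,k)$ for all $k\ge1$.

\section{Optimization for many values of $k$}
\label{sec:upper}
Fix an integer $L$ with $1\le L\le h$. We split $\{0,\dots,h-1\}$ into \DEF{blocks} of $L$
consecutive integers; the last block may be shorter. A \DEF{boundary} is the first element of a
block, or $h$.

Let $z$ be a boundary and let $x<z$. Suppose that, when we iterate $\nxt_\lambda$ from $x$, the last
value smaller than $z$ is $y$, and it is reached after $j$ steps. We encode this pair as
\[
  \varphi_\lambda(x,z):=y-j(h+1).
\]
When $\lambda$ grows, either $j$ decreases, or $j$ stays the same and $y$ does not decrease.
Thus $\varphi_\lambda(x,z)$ is a nondecreasing function of $\lambda$. It takes $O(h^2)$ possible
values and changes only when $\lambda$ reaches a cost. By Lemma~\ref{le:greedy},
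\begin{equation}\label{eq:phi}
  \opt(k)\le\lambda\iff\varphi_\lambda(0,h)\ge-(k-1)(h+1).
\end{equation}

\subsection{Decision problem}

\begin{lemma}\label{le:decision}
  After $O(hL\log h)$ preprocessing time, we can compute $\varphi_\lambda(x,z)$ for any given
  $\lambda$, $x$ and $z$ in $O(s\log^2h)$ time, where $s$ is the number of blocks that meet $[x,z)$.
\end{lemma}
\begin{proof}
  Consider a block that is followed by the boundary $z'$. For each $\lambda$ it carries a forest:
  the parent of $x$ is $\nxt_\lambda(x)$ if this is smaller than $z'$, and otherwise $x$ is a root.
  An \DEF{event} is a pair $(x,y)$ with $x$ in the block and $x+2\le y\le z'$. We sort the $O(L^2)$
  events by $c(x,y)$, breaking ties by $y$. We start from the path in which the parent of $x$ is
  $x+1$. At the event $(x,y)$ we make $y$ the parent of $x$, or make $x$ a root if $y=z'$.
  After the events of cost at most $\lambda$ we have the forest for $\lambda$.

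  We store each tree as its sequence of parentheses in an AVL tree with parent pointers and subtree
  sums (an Euler tour tree~\cite{HenzingerK}). An event takes $O(1)$ splits and joins, and hence
  $O(\log h)$ time. The root and the depth of a node can be found by reading $O(\log h)$ memory
  cells. For each memory cell we keep the time-stamped list of its values~\cite{Driscoll}.
  We can then find root and depth in the forest for any $\lambda$ in $O(\log^2h)$ time.
  Over all blocks there are $O(hL)$ events.

  To compute $\varphi_\lambda(x,z)$, we jump from $x$ to its root, add the depth to a step counter,
  and find the next greedy step by a binary search over costs in $O(\log^2h)$ time. This step leaves
  the block. We repeat until a step reaches or passes $z$.
\end{proof}

\subsection{Optimization problem}
For an integer $v$, let $\thr(x,z,v)$ be the smallest $\lambda\ge0$ with $\varphi_\lambda(x,z)\ge v$,
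or $\infty$ if there is none. A finite threshold is a cost. By \eqref{eq:phi}, $\opt(k)$ is a threshold.

\begin{lemma}\label{le:threshold}
  After the preprocessing of Lemma~\ref{le:decision}, any threshold can be computed in
  $(h/L)\cdot2^{O(\sqrt{\log h\loglog h})}$ time.
\end{lemma}
\begin{proof}
  Fix an integer $r\ge2$. Suppose that $[x,z)$ meets at most $s$ blocks, where $s$ is a power of $r$,
  and let $\lambda^*=\thr(x,z,v)$. We first test whether $\lambda^*=0$, and from now on assume that it
  is not. If $s=1$, a binary search among the events of the block finds $\lambda^*$ in $O(\log^3h)$ time.

  Otherwise, let $\lambda^-$ be the largest cost smaller than $\lambda^*$. We do not know $\lambda^-$,
  but we can compare it with any cost $\mu$, because $\mu\le\lambda^-$ if and only if
  $\varphi_\mu(x,z)<v$. We split the blocks into at most $r$ groups of at most $s/r$ consecutive
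  blocks, and simulate the greedy algorithm with radius $\lambda^-$ from $x$. Let $x'<z$ be its current
  value and let $z'$ be the boundary that follows the group of $x'$. We do the following.
  \begin{enumerate}
  \item We find $\varphi_{\lambda^-}(x',z')$ by binary search. To test whether it is at least $v'$,
    we compute $\thr(x',z',v')$ recursively and compare the result with $\lambda^-$.
    This gives the last value $y$ that the algorithm takes in the group.
  \item We find $\nxt_{\lambda^-}(y)$ by binary search, comparing costs $c(y,\cdot)$ with $\lambda^-$.
    This is the new value of $x'$.
  \end{enumerate}
  When $x'\ge z$, we return the smallest number $\mu$ that was found to exceed $\lambda^-$, or
  $\infty$ if there was none.

  Since $\mu$ is a cost or $\infty$, we have $\mu\ge\lambda^*$. For any $\lambda\in[\lambda^-,\mu)$,
  all the comparisons have the same outcome for $\lambda$ as for $\lambda^-$. Hence
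  $\varphi_\lambda(x,z)=\varphi_{\lambda^-}(x,z)<v$, and so $\mu\le\lambda^*$.

  Each group causes $O(\log h)$ recursive calls and comparisons. The running time therefore satisfies
  \[
    T(s)\le O(r\log h)\cdot\bigl(T(s/r)+s\log^2h\bigr),
  \]
  which gives $T(r^j)\le r^{j+1}\,O(\log h)^{j+3}$. We take $r=2^{\lceil\sqrt{\log h\loglog h}\,\rceil}$
  and the smallest $j$ with $r^j\ge\lceil h/L\rceil$. Then $j=O(\sqrt{\log h/\loglog h})$, and the
  bound follows.
\end{proof}

\begin{theorem}\label{thm:upper}
  Given a set $P$ of $n$ points in the plane with $h$ skyline points, and a set $K$ of $m\le h$
  integers, we can compute $\opt(P,k)$ for all $k\in K$ in
  \[
    O(n\log h)+h\sqrt m\cdot2^{O(\sqrt{\log h\loglog h})}
  \]
  time. If the coordinates are integers of absolute value at most $U$, then
  $O(n\log h+h\sqrt m\log^2h\log U)$ time suffices.
\end{theorem}
\begin{proof}
  We compute the skyline, take $L=\lceil\sqrt m\,\rceil$, and use Lemma~\ref{le:threshold} for each
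  $k\in K$. For integer coordinates, $\opt(P,k)^2$ is an integer between $0$ and $8U^2$, and we
  find it by binary search with \eqref{eq:phi} and Lemma~\ref{le:decision}.
\end{proof}

\section{Steering the greedy algorithm on a line}
\label{sec:steer}
In this section all points lie on the real line.

\subsection{Tracks}
A \DEF{track} is given by a unit $g>0$, an origin $o$, a number $N$ of cells, and heights
$\tau(0),\dots,\tau(N)\in[0,1]$ with $\tau(0)=\tau(N)=0$. For $0\le u<N$, cell $u$ consists of the points
\[
  A_u=o+5ug,\qquad B_u=A_u+g,\qquad C_u=A_u+\bigl(2+\tau(u+1)\bigr)g.
\]
The track ends at $o+5Ng$. Consecutive points are at distance at most $3g$.
When $\tau(u)>0$ we say that there is a \DEF{hurdle} at $u$.

A radius $\lambda$ \DEF{fits} the unit $g$ if $\lambda/g=5a+1+\theta$ for an integer $a\ge1$ and some
$\theta\in[0,1)$. We call $w=2a+1$ the \DEF{stride} and $\theta$ the \DEF{tolerance}. Note that
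\begin{equation}\label{eq:stride}
  2\lambda+g<5gw\le2\lambda+3g.
\end{equation}

\begin{lemma}\label{le:track}
  Assume that $\lambda$ fits $g$ and that the cells $u,\dots,u+w$ belong to the track.
  \begin{enumerate}
  \item[(i)] If the front is $A_u$, the next front is $A_{u+w}$ when $\tau(u+w)\le\theta$, and
    $C_{u+w-1}$ otherwise.
  \item[(ii)] If the front is $C_u$, the next front is $A_{u+w}$.
  \item[(iii)] If the front is $B_u$ and there are no hurdles at $u,\dots,u+w$, the next front is $A_{u+w}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Take $g=1$ and $o=0$. In (i) the center is $B_{u+a}$ and its disk reaches $5(u+2a)+2+\theta$.
  It covers $C_{u+2a}$ exactly when $\tau(u+w)\le\theta$. For any $v$ we have
  $C_v+\lambda\in5(v+a)+[3,5)$, so the last point within distance $\lambda$ of $C_v$ is $C_{v+a}$.
  Using this twice gives (ii). In (iii) the center is $C_{u+a}$, and we finish as in (ii).
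\end{proof}

We picture the front as a \DEF{runner}. It is \DEF{upright} at $u$ when the front is $A_u$.
A runner at cell $u$ \DEF{aims} at $x=u+w$. If it is upright and $\tau(x)>\theta$, then it
\DEF{stumbles} and arrives at $x-1$. Otherwise it arrives upright at $x$. In particular, it never
stumbles twice in a row.

\subsection{Launchers}
For the rest of the section we fix an integer $t\ge2$. Constants hidden in the asymptotic notation
may depend on $t$. Let $p\ge10$ be an integer and let $b=p^t$. A \DEF{run} is a pair of integers
$(w,u)$ with $w$ odd, $0.9b\le w\le b$ and $0\le u<w$. The number of runs is $\Theta(b^2)$, and at
most $b^2$. For $w=2a+1$ let $I_w=[5a+1,5a+2)$. These are the radii with stride $w$ for the unit $1$,
and $I_w\subseteq[2b,2.5b)$.

We want a point set that delivers the runner to cell $u$ of a track with unit $1$, for many runs
$(w,u)$ at once. Doing this on the unit grid alone would require up to $b$ stumbles for each runner,
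which takes too many points. Instead we use $t$ tracks with decreasing units. Each of them
determines, roughly, one digit of $u$ in base $p$.

The units are $g_t=1$ and $g_i=b/(p^i-j_i/5)$ for $1\le i<t$, where $j_i\in\{0,\dots,13\}$.
We call $(j_1,\dots,j_{t-1})$ the \DEF{type}. For every type,
\begin{equation}\label{eq:units}
  g_{i+1}\le g_i\le2p\,g_{i+1}\qquad\text{and}\qquad g_i\le2b/p^i.
\end{equation}

\begin{lemma}\label{le:type}
  For each run $(w,u)$ there is a type, depending only on $w$, such that every $\lambda\in I_w$ fits
  $g_1,\dots,g_t$. The stride $w_i$ of $\lambda$ for $g_i$ satisfies $p^i/2<w_i\le p^i$.
\end{lemma}
\begin{proof}
  Let $i<t$ and $\lambda_0=\min I_w$. Increasing $j_i$ by one decreases $\lambda_0/g_i$ by an amount
  in $[0.4,0.5)$. The total decrease from $j_i=0$ to $j_i=13$ exceeds $5$. So for some $j_i$ the value
  $\lambda_0/g_i$ lies in $[1,1.5)$ modulo $5$. As $1/g_i\le1/p$, all of $I_w$ fits $g_i$.
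  The bounds on $w_i$ follow from \eqref{eq:stride} and $2(p^i-2.6)\le\lambda/g_i<2.5p^i$.
\end{proof}

Fix a type, and consider only the runs to which Lemma~\ref{le:type} assigns this type. Set
\[
  \gamma=11p,\qquad\Delta=2t\gamma^{t+2},\qquad R=2\Delta,\qquad R_i=\lceil g_iR\rceil.
\]
For the stride $w$ we use only the $R$ multiples of $1/R$ in $I_w$ as radii. Let $\theta_i$ be the
tolerance of $\lambda$ for $g_i$. The \DEF{rank} of $\lambda$ in stage $i$ is the integer
$\rho_i\in\{0,\dots,R_i-1\}$ with
\begin{equation}\label{eq:rank}
  1-(\rho_i+1)/R_i\le\theta_i<1-\rho_i/R_i.
\end{equation}

A \DEF{launcher} consists of $t$ tracks, called \DEF{stages}, each starting where the previous one
ends. Stage $i$ has unit $g_i$ and $N_i=(2\gamma R_i+10)p^i$ cells. For $1\le y\le\gamma R_i$, its
\DEF{zone} $y$ consists of the cells in $[(2y+6)p^i,(2y+7)p^i)$. Hurdles will be placed only in zones.
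We have $R=O(bp^2)$, so by \eqref{eq:units} a launcher has $O(\gamma Rb)=O(b^2p^3)$ points.

Because $p^i/2<w_i\le p^i$, a runner aims at each zone once or twice. Because of the gaps between the
zones, its first aim in a zone never directly follows a stumble. The runner eventually arrives upright
at one of the last $w_i$ cells of stage $i$, which we call its \DEF{exit}. The exit is determined by its
residue $\xi_i$ modulo $w_i$. We next look at the passage between two stages.

\begin{lemma}\label{le:passage}
  Fix $\lambda$ and $i<t$. Three steps after its exit from stage $i$, the runner is upright at a cell
  $e<4p^{i+1}$ of stage $i+1$. This \DEF{entry} $e$ depends only on $\lambda$ and the exit.
  Any $\gamma$ consecutive residues modulo $w_{i+1}$ include the entry of some exit.
\end{lemma}
\begin{proof}
  Put the origin of stage $i+1$ at $0$ and write $g=g_i$, so that $\lambda\ge14g$. At the exit, the front
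  is $-5jg$ for some $j\in\{1,\dots,w_i\}$. From here on consecutive points are at distance at most $3g$,
  so each step advances the front by an amount in $[2\lambda-3g,2\lambda+3g]$. By \eqref{eq:stride}, after
  two steps the front lies between $2\lambda-9g>0$ and $5\lambda$. It is therefore in one of the first
  $2.5p^{i+1}$ cells of stage $i+1$. By Lemma~\ref{le:track}, the third step ends upright at a cell
  $e(j)<4p^{i+1}$. These steps involve no zone, so $e(j)$ does not depend on the hurdles. Moreover,
  \[
    \bigl|\,5g_{i+1}e(j)-(6\lambda-5jg)\bigr|\le9g.
  \]
  Consider these numbers on a circle of length $\Gamma=5g_{i+1}w_{i+1}$. By \eqref{eq:stride} we have
  $\Gamma\le2\lambda+3g<5g(w_i-1)+7g$. So the numbers $6\lambda-5jg$ meet every closed arc of length $7g$,
  and the numbers $5g_{i+1}e(j)$ meet every closed arc of length $25g$. Finally, $\gamma$ consecutive
  residues correspond to an arc of length $5g_{i+1}(\gamma-1)\ge25g$.
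\end{proof}

For a run $(w,u)$ and one of its radii $\lambda$, we define the \DEF{plan} of $(\lambda,u)$. It consists
of integers
\[
  \gamma\rho_i\le D_i<\gamma\rho_i+\gamma\qquad(i=1,\dots,t).
\]
The intention is that, in stage $i$, the runner stumbles at its first aim in each of the zones
$1,\dots,D_i$, and nowhere else. A runner with entry $e_i$ then has $\xi_i\equiv e_i-D_i\pmod{w_i}$.

We choose the numbers backwards, breaking ties by any fixed rule. We start with
$\xi_t\equiv N_t+u\pmod w$. For $i=t,\dots,2$, Lemma~\ref{le:passage} provides a value $D_i$ in the
allowed range and an exit $\xi_{i-1}$ whose entry is congruent to $\xi_i+D_i$. In stage $1$ the runner
starts upright at $e_1=0$, and a suitable $D_1$ exists because $\gamma\ge w_1$. If the launcher is
followed by a track with unit $1$ and no hurdles in its first $b$ cells, then a runner that follows the
plan arrives upright at cell $u$ of that track.

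The zones $y$ of stage $i$ with $\gamma\rho_i<y\le\gamma\rho_i+\gamma$ are \DEF{critical} for the plan.
Two plans \DEF{conflict} if, in some stage, they have the same rank and aim at a common cell of a
critical zone.

\begin{lemma}\label{le:realize}
  For any set of plans in which no two conflict, we can choose the heights so that, for each of these
  plans, the greedy algorithm with its radius follows it.
\end{lemma}
\begin{proof}
  Consider a cell $x$ of stage $i$. If no plan stumbles when aiming at $x$, we set $\tau(x)=0$.
  Otherwise we set $\tau(x)=1-\rho/R_i$, where $\rho$ is the smallest rank of a plan that stumbles there.
  By \eqref{eq:rank}, all the planned stumbles take place.

  It remains to exclude other stumbles. Suppose that a plan with values $\rho'$, $D'$ and $\theta'$ in
  stage $i$ aims upright at a hurdle $x$ in zone $y$, and is not meant to stumble. In the zones
  $1,\dots,D'$ it stumbles at the first aim and is not upright for the second, so $y>D'$.
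  The plan that defines $\tau(x)$ has values $\rho$ and $D\ge y$. Thus
  \[
    \gamma\rho'\le D'<y\le D<\gamma\rho+\gamma,
  \]
  and so $\rho'\le\rho$. If $\rho'=\rho$, then zone $y$ is critical and the two plans conflict.
  Hence $\rho\ge\rho'+1$, and \eqref{eq:rank} gives $\tau(x)\le\theta'$.
\end{proof}

\begin{lemma}\label{le:conflicts}
  Each plan conflicts with the plans of at most $\Delta$ pairs $(\lambda',u')$.
\end{lemma}
\begin{proof}
  We count the conflicts in stage $i$. The radii with a given rank and a given stride in this stage lie
  in a half-open interval of length $g_i/R_i\le1/R$. So there is at most one for each stride, and there
  are at most $p^i$ choices for $\lambda'$.

  Fix $\lambda'$. There are at most $2\gamma$ choices for the common cell $x$. From its aim at $x$ onwards,
  the plan of $(\lambda',u')$ stumbles fewer than $\gamma$ times in stage $i$. This leaves $\gamma$ choices
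  for its exit $\xi'_i$. The exit from a stage determines the entry to the next one, and then leaves at most
  $\gamma$ choices for the next exit. Finally, $\xi'_t$ determines $u'$. The total is at most
  $\sum_{i=1}^tp^i\cdot2\gamma^2\cdot\gamma^{t-i}\le\Delta$.
\end{proof}

\subsection{Frames}
A \DEF{test track} is a track $T$ with unit $1$, origin $0$ and $N\ge4b$ cells, whose heights are $0$ or
$1$, and whose hurdles lie in $[2b,N-2b)$. For a run $(w,u)$, let $\st_T(w,u)$ be the number of times that
a runner with stride $w$ stumbles on $T$ when it starts upright at $u$. It does not depend on the tolerance.
A \DEF{frame} is a pair of point sets $X^-$ and $X^+$, lying to the left and to the right of $T$.

\begin{theorem}\label{thm:frames}
  Given $b=p^t$ with $p\ge10$, and integers $N\ge4b$ and $0\le\Lambda\le N$, we can compute in
  $N^{O(1)}$ time $O(\log b)$ frames with $O(b^2p^3)$ points each, and assign to each run $(w,u)$ a frame
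  $(X^-,X^+)$, an integer $k$ and a radius $\lambda\in I_w$, such that for every test track $T$ with $N$ cells
  \[
    \opt(X^-\cup T\cup X^+,\,k)\le\lambda\iff\st_T(w,u)\le\Lambda.
  \]
  One of the frames is assigned to $\Omega(b^2)$ runs. All the numbers are rationals of absolute value
  $N^{O(1)}$, and those of one frame have a common denominator $b^{O(1)}$.
\end{theorem}
\begin{proof}
  We treat each of the $14^{t-1}$ types separately. For a run $(w,u)$, let $v\in\{0,\dots,w-1\}$ satisfy
  $u+v\equiv N+\Lambda\pmod w$. For fixed $w$, the map $u\mapsto v$ is a bijection. A \DEF{candidate} is a run
  together with one of its $R$ radii $\lambda$. Its left plan is the plan of $(\lambda,u)$, and its right plan
  is the plan of $(\lambda,v)$. Two candidates \DEF{clash} if their left plans conflict or their right plans
  conflict. By Lemma~\ref{le:conflicts}, a candidate clashes with at most $2\Delta=R$ candidates.

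  We scan the runs, and for each run we select, if possible, a candidate that clashes with none selected so
  far. If a run fails, then each of its $R$ candidates clashes with a selected one. So the number of runs that
  fail is at most the number of runs that succeed. We build one frame for the successful runs and repeat with
  the others. There are $O(\log b)$ rounds, and the first round for the most common type serves $\Omega(b^2)$ runs.

  To build the frame, we apply Lemma~\ref{le:realize} to the left plans and to the right plans, and place both
  launchers so that they end at $0$. The first one is $X^-$. The image of the second one under
  $x\mapsto5N-3-x$ is $X^+$. This reflection maps cell $j$ of the unit grid without hurdles onto cell $N-1-j$.
  In particular, $X^+$ continues $T$ with at least $2b$ cells without hurdles.

  Consider a selected candidate. After a number $k^-$ of steps, given by the left plan, the runner is upright at
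  cell $u$ of $T$. After a number $k^+$ of steps, given by the right plan, the backward greedy algorithm has
  covered exactly $X^+$ and the cells $N-v,\dots,N-1$. We set
  \[
    k^0=(N+\Lambda-u-v)/w\qquad\text{and}\qquad k=k^-+k^0+k^+.
  \]
  By Lemma~\ref{le:greedy}, $\opt(k)\le\lambda$ holds exactly when the runner gets from $u$ to cell $N-v$ or
  beyond within $k^0$ steps. Once it is past the hurdles, its cell after $j$ steps is $u+jw-\st_T(w,u)$.
  Since $u+k^0w=N-v+\Lambda$, the condition is equivalent to $\st_T(w,u)\le\Lambda$.

  The product of $R$, the numbers $R_i$ and the denominators of the units is a common denominator.
  All the objects have size polynomial in $N$, and the construction takes polynomial time.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

\subsection{Distances as a black box}
In the \DEF{black-box model}, an algorithm receives $h$ and $K$ and may ask for values $d(i,j)$ of a
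monotone function $d$. With probability at least $2/3$, it has to output $\opt(k)$ for all $k\in K$.
Only the queries are counted. Once the skyline is sorted, the first algorithm of Theorem~\ref{thm:upper}
works in this model.

\begin{theorem}\label{thm:blackbox}
  Fix $\eps\in(0,1)$. For all large $h$ and all $1\le m\le h^{1-\eps}$, there is a set $K$ of $m$ values for which
  every algorithm in the black-box model needs $\Omega(h\sqrt m)$ queries. Consequently, the trade-off curve
  needs $h^{3/2-o(1)}$ queries.
\end{theorem}
\begin{proof}
  We exhibit a function $d$ and $\Omega(h\sqrt m)$ pairs such that, for each pair, changing $d$ on that pair alone
  keeps it monotone and changes the answer. On input $d$, a correct algorithm has to query each of these pairs with
  probability at least $1/3$, which proves the bound.

  Let $t=\lceil2/\eps\rceil$. If $m<10^{2t}$, we take $d(i,j)=2|i-j|$ and any $K$ that contains $h-1$. Lowering any
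  $d(i,i+1)$ to $1$ changes $\opt(h-1)$.

  Otherwise let $p=\lfloor m^{1/(2t)}\rfloor$, so that $b=\Theta(\sqrt m)$, $b^2\le m$ and $b^2p^3=o(h)$. We apply
  Theorem~\ref{thm:frames} with $N=\lfloor h/4\rfloor$ and $\Lambda=0$, and take the frame that serves $\Omega(b^2)$
  runs. Let $T$ have no hurdles, pad $X^-\cup T\cup X^+$ to $h$ points, and let $d$ be the distance on the line.
  The set $K$ contains the values $k$ of these runs, shifted by the padding, and arbitrary further values.
  For each of the runs we have $\opt(k)\le\lambda$.

  Take one of the runs $(w,u)$, with $w=2a+1$ and radius $\lambda$, and a cell $x\equiv u\pmod w$ in $[2b,N-2b)$.
  When the runner aims at $x$, the center is $B_{x-a-1}$, and it covers $C_{x-1}$ at distance $5a+1$. We raise this
  one distance to a number strictly between $\lambda$ and $5a+2$. Every pair that encloses this pair has distance at
  least $5a+2$, so the function remains monotone. Now the runner stumbles when aiming at $x$. The changed pair affects
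  none of its other steps, nor the $k^+$ backward steps. As in the proof of Theorem~\ref{thm:frames}, we get
  $\opt(k)>\lambda$.

  The changed pair determines $w$, $x$ and $u$. So the number of different pairs is
  $\Omega(b^2\cdot N/b)=\Omega(h\sqrt m)$.
\end{proof}

\subsection{Arbitrary algorithms}
We now allow the algorithm to use the coordinates in any way. A \DEF{formula} is a binary tree whose inner nodes are
labelled $\wedge$ or $\vee$, and whose leaves are literals or constants. Its size is the number of leaves.
We build a test track on which each runner tries out many assignments.

\begin{lemma}\label{le:formula}
  Fix $t\ge2$ and let $s$ be large enough. Let $F$ be a formula of size $M$ with $2st+\zeta$ variables, where
  $\zeta\ge0$, and put $E=2^{2s}M^5$. There are integers $p\ge10$, $N$ and $\Lambda\le N$, a set of runs for $b=p^t$,
  and a test track $T$ with $N$ cells, such that $F$ is satisfiable if and only if $\st_T(w,u)>\Lambda$ for one of these
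  runs. Only $T$ depends on $F$ beyond the numbers $s$, $\zeta$ and $M$. It can be constructed in $N\log^{O(1)}N$ time, and
  \[
    p=O(E),\qquad b=O(2^{st}E),\qquad N=O(2^{\zeta+st}E).
  \]
\end{lemma}
\begin{proof}
  We split the variables into groups $U_1,\dots,U_t,V_1,\dots,V_t$ of size $s$ and a set $Z$ of size $\zeta$.
  Let $q=2^{s+1}$, let $q_1,\dots,q_t$ be distinct primes between $2^s$ and $q$, and let $\Pi$ be their product.
  An integer $o$ \DEF{encodes} the assignment to $U_i$, or to $V_i$, given by the $s$ lowest bits of $o\bmod q_i$. Set
  \[
    W=2M+1,\qquad J=12qM^2.
  \]
  Let $p$ be the smallest integer with $b=p^t\ge40WJ\Pi$, and let $L=\lceil0.9b/W\rceil$. Note that $L\ge4J\Pi$.
  We use the pairs $(w,u)$ such that
  \[
    w=W\ell,\qquad\ell=L+\delta\text{ is odd},\qquad0\le\delta<2\Pi,\qquad0\le u<w,\qquad W\mid u.
  \]
  They are runs because $0.9b\le w\le0.9b+W+2W\Pi\le b$. Also, $\ell<2L$.

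  \emph{Layout.} We write each cell as $Wz-\sigma$ with $0\le\sigma<W$, and call $z$ its \DEF{position} and $\sigma$
  its \DEF{state}. The state of a runner is the state of its next aim; it equals the number of stumbles so far, modulo
  $W$. From one aim to the next, the position increases by $\ell$. The only exception is a stumble in state $W-1$,
  after which it increases by $\ell-1$.

  A \DEF{slot} consists of $L$ consecutive positions, a \DEF{gate} of $2q$ consecutive slots, and a \DEF{window} of
  $6M^2$ consecutive gates, that is, of $J$ slots. The track has four empty slots, then one window for each assignment
  to $Z$, and then four empty slots. Thus $N=WL(8+2^\zeta J)$. We set $\Lambda=2^\zeta W$. The claimed bounds on $p$,
  $b$ and $N$ follow from $\Pi\le2^t2^{st}$.

  Each gate has a state $\sigma$ and a set of \DEF{marked} positions in its first $q$ slots. Its hurdles are the cells
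  $Wz-\sigma$ with $z$ marked. Since $\ell<2L$, the aim that follows a stumble lies in the same gate, so every runner is
  upright for its first aim in each gate. A runner that enters the gate in state $\sigma$ stumbles once if it aims at a
  marked position, and otherwise it does not stumble. Runners that enter in other states do not stumble.
  The gate \DEF{push $\sigma$} has all the positions of its first $q$ slots marked. It moves every runner in state
  $\sigma$ to state $\sigma+1$ modulo $W$.

  \emph{Leaves.} Fix a window, and number its slots $0,\dots,J-1$. We write $(j,o)$ for the position with offset
  $o\in\{0,\dots,L-1\}$ in slot $j$. Each leaf of $F$ gets one gate.
  \begin{itemize}
  \item For a constant or a literal from $Z$, the gate is a push if the leaf is true under the assignment of the window.
    Otherwise nothing is marked.
  \item For a literal from $U_i$, we choose a slot $j\equiv0\pmod{q_i}$ among the first $q$ slots of the gate. We mark
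    the positions $(j,o)$ such that $o<L/2$ and $o$ encodes an assignment that makes the literal true.
  \item For a literal from $V_i$, we do the same with a slot $j\equiv1\pmod{q_i}$.
  \end{itemize}
  A leaf \DEF{fires} for a runner if the runner aims at a marked position of its gate, in whatever state.
  A subformula \DEF{accepts} the runner if it evaluates to true when exactly the leaves that fire are set to true.

  \emph{Evaluation.} Let $F'$ be a subformula of size $M'$ and let $0\le\sigma\le M-M'$. We construct a sequence of at
  most $(M')^2$ gates, with states in $[\sigma,\sigma+M')$, that takes a runner from state $\sigma$ to state $\sigma+M'$
  if $F'$ accepts it, and to state $\sigma+M'-1$ otherwise. For a leaf we use its gate, with state $\sigma$. Otherwise,
  let $F'$ have the children $F_1$ and $F_2$, where $F_1$ has size $M_1$.
  \begin{itemize}
  \item For $F_1\wedge F_2$ we use the sequence for $F_1$ from $\sigma$, then the sequence for $F_2$ from $\sigma+M_1$,
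    and then we push $\sigma+M_1-1,\dots,\sigma+M'-2$ in this order. A runner rejected by $F_1$ ignores the gates of $F_2$
    and is pushed to $\sigma+M'-1$. The other runners ignore the pushes.
  \item For $F_1\vee F_2$ we use the sequence for $F_1$ from $\sigma$, then push $\sigma+M_1,\dots,\sigma+M'-1$, then push
    $\sigma+M_1-1$, and finally use the sequence for $F_2$ from $\sigma+M_1$. A runner accepted by $F_1$ is pushed to
    $\sigma+M'$ and ignores the rest. The other runners start $F_2$ in state $\sigma+M_1$.
  \end{itemize}
  The window begins with the sequence for $F$ from state $0$. Then we push $M,\dots,W-1$, and then $0,\dots,W-1$.
  The remaining gates are empty. A runner that enters the window in state $0$ leaves it in state $0$. It stumbles $2W$
  times if $F$ accepts it, and $W$ times otherwise. Hence $\st_T(w,u)>\Lambda$ exactly when the runner is accepted in some
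  window. During the sequence for $F$ the state is at most $M<W$, so there the positions of the aims form an arithmetic
  progression with difference $\ell$.

  \emph{Correctness.} Suppose that a runner is accepted in some window. Let $(j,o)$ and $(j',o')$ be two marked positions of
  literals outside $Z$ at which it aims, the second one $i$ steps after the first. Then $0\le i<J$ and
  \[
    (j'-j-i)L=i\delta-(o'-o).
  \]
  We have $0\le i\delta<2J\Pi\le L/2$ and $|o'-o|<L/2$, so both sides vanish. Therefore there is one integer $r$ such that
  $o=r+j\delta$ for all these positions. Give $U_i$ the assignment encoded by $r$, give $V_i$ the one encoded by $r+\delta$,
  and give $Z$ the assignment of the window. Every leaf that fires is true under this assignment. Since $\wedge$ and $\vee$
  are monotone, $F$ is satisfied.

  Conversely, suppose that $F$ is satisfiable. Take the first window whose assignment extends to a satisfying assignment.
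  By the Chinese remainder theorem there are $r\in[0,\Pi)$ and $\delta\in[0,2\Pi)$, with $L+\delta$ odd, such that $r$ encodes
  its values on every $U_i$ and $r+\delta$ encodes its values on every $V_i$. In each earlier window every runner stumbles
  exactly $W$ times, which shifts its positions by $-1$. So we can choose $u$ such that the runner with $\ell=L+\delta$ aims at
  position $(0,r)$ of our window. During the sequence for $F$ it then aims at the positions $(j,r+j\delta)$, whose offsets are
  smaller than $2J\Pi\le L/2$. Exactly the true leaves fire, and the runner is accepted.
\end{proof}

\begin{theorem}\label{thm:formula}
  Let $0<\alpha\le1$ and $\eps>0$. Suppose that, for $h$ collinear skyline points with polynomially bounded integer
  coordinates and any set $K$ of at most $h^\alpha$ values, $\opt(P,k)$ can be computed for all $k\in K$ in
  $O(h^{1+\alpha/2-\eps})$ time on a word RAM. Then there is $\eta>0$ such that the satisfiability of formulas with $\nu$
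  variables and size at most $2^{\eta\nu}$ can be decided in $O(2^{(1-\eta)\nu})$ time. The same holds with bounded-error
  randomized algorithms on both sides.
\end{theorem}
\begin{proof}
  We may assume that $\eps\le\alpha/2$. Let $\beta=2/(2+\alpha)\in[2/3,1)$ and $t=\lceil400/\eps\rceil$.

  First consider a formula with $\nu'$ variables and size $M\le2^s$, where $s=\lfloor\alpha\beta\nu'/(2t)\rfloor$.
  We apply Lemma~\ref{le:formula} with $\zeta=\nu'-2st$. Then
  \[
    E\le2^{7s},\qquad 2st\le\alpha\beta\nu',\qquad \zeta+st\le\beta\nu'+t,\qquad s\le\alpha\nu'/t.
  \]
  By Theorem~\ref{thm:frames}, satisfiability is decided by $O(\log b)$ instances of our problem. Each instance has
  $O(N+b^2p^3)=O(2^{\beta\nu'+35s})$ points and at most $b^2=O(2^{\alpha\beta\nu'+14s})$ values of $k$. We pad each of them
  to $h=\Theta(2^{(\beta+35/t)\nu'})$ points, so that there are at most $h^\alpha$ values of $k$. After scaling, the
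  coordinates are polynomially bounded integers. Since $1+\alpha/2=1/\beta$ and
  \[
    (\beta+35/t)(1/\beta-\eps)\le1-2\eps/3+53/t<1-\eps/2,
  \]
  all the instances are built and solved in $O(2^{(1-\eps/2)\nu'})$ time, provided that the frames are available.
  Computing the frames takes $O(2^{C\nu'})$ time for some constant $C\ge1$, but they depend only on $\nu'$ and $M$.

  Now take a formula with $\nu$ variables and size $M\le2^{\eta\nu}$, and let $\nu'=\lfloor\nu/(2C)\rfloor$. If $\eta$ is small
  enough and $\nu$ is large, then $M\le2^s$. We compute the frames once. We then substitute constants for $\nu-\nu'$ of the
  variables in all possible ways, and solve each resulting formula as above. The total time is
  $O(2^{\nu/2}+2^{\nu-\eps\nu'/2})$, which is $O(2^{(1-\eta)\nu})$ for small $\eta$. For a randomized algorithm, we repeat each
  call $O(\nu)$ times and take the majority.
\end{proof}

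\section{Discussion}
\label{sec:discussion}
Sharing work among $m$ values of $k$ saves a factor of about $\sqrt m$, and no more. For the trade-off curve the exponent
is $3/2$. We mention two consequences of Theorem~\ref{thm:formula}; both hold unless formula satisfiability can be decided
as fast as stated there.

First, suppose that the values of $k$ arrive online. For $0<\beta\le1/2$, Lemmas~\ref{le:decision} and~\ref{le:threshold} give
preprocessing time $h^{1+\beta+o(1)}$ and query time $h^{1-\beta+o(1)}$. The two exponents cannot both be lowered, as we see by
taking $\alpha=2\beta$.

Second, the value $\opt(X,k)$ for a given $k$ and a set $X$ on a line cannot be maintained in $O(|X|^{1/2-\eps})$ amortized time per
insertion, even if points are only appended on the right. Indeed, insert $h$ points, with $k=h$, and then pad with $h-1$ further
points, one at a time. The values that are reported form the trade-off curve.

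Section~\ref{sec:upper} uses only that the cost can be evaluated quickly, vanishes on single elements and is monotone under inclusion.
The algorithm therefore also applies to the $L_1$ and $L_\infty$ metrics and to centers placed anywhere in the plane. It also
applies to splitting an array of positive numbers into $k$ intervals so as to minimize the largest sum. For this we give cost $0$ to
single elements, and take the maximum of the result and the largest entry.

Our lower bound for arbitrary algorithms is conditional, and it cannot be made unconditional by counting the depth of decision trees
for collinear inputs. Kane, Lovett and Moran~\cite{KaneLM} sort all the differences of $h$ numbers with a linear decision tree of depth
$O(h\log^2h)$, and this order determines, for each $k$, a pair of points at distance $\opt(P,k)$.

Two questions remain. Can the factor $2^{O(\sqrt{\log h\loglog h})}$ for real coordinates be replaced by a polylogarithmic one?
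And since the lower bounds for paths carry over to trees, can the $k$-center problem in a tree with $h$ vertices be solved for all $k$
in $h^{3/2+o(1)}$ time?

\begin{thebibliography}{99}
\bibitem{AbboudHVW} A.~Abboud, T.~D. Hansen, V.~Vassilevska Williams, and R.~Williams.
Simulating branching programs with edit distance and friends: or: a polylog shaved is a lower bound made.
In \emph{Proc. STOC}, 2016.
\bibitem{AlmanV} J.~Alman and V.~Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem{Cabello} S.~Cabello.
Faster distance-based representative skyline and $k$-center along Pareto front in the plane. arXiv:2012.15381, 2020.
\bibitem{Chukhin} N.~Chukhin.
Exhaustive search is hard to beat in constant depth for hyperclique and orthogonal vectors. arXiv:2611.06231, 2026.
\bibitem{Codeforces} Codeforces. Problem 1039E, Summer Oenothera Exhibition, and its solutions, 2018.
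\bibitem{Driscoll} J.~R. Driscoll, N.~Sarnak, D.~D. Sleator, and R.~E. Tarjan.
Making data structures persistent. \emph{J. Comput. Syst. Sci.}, 38(1), 1989.
\bibitem{Dudek} B.~Dudek, N.~Fischer, G.~Gokaj, C.~Jin, M.~K\"unnemann, X.~Mao, and M.~Red\v{z}i\'c.
Classifying identities: subcubic distributivity checking and hardness from arithmetic progression detection.
In \emph{Proc. STOC}, 2026.
\bibitem{DupinNT} N.~Dupin, F.~Nielsen, and E.-G. Talbi.
Planar $p$-center problems are solvable in polynomial time when clustering a Pareto front. arXiv:1908.09648, 2019.
\bibitem{Frederickson} G.~N. Frederickson.
Parametric search and locating supply centers in trees. In \emph{Proc. WADS}, 1991.
\bibitem{HanNC} Y.~Han, B.~Narahari, and H.-A. Choi.
Mapping a chain task to chained processors. \emph{Inf. Process. Lett.}, 44(3), 1992.
\bibitem{HenzingerK} M.~R. Henzinger and V.~King.
Randomized fully dynamic graph algorithms with polylogarithmic time per operation. \emph{J. ACM}, 46(4), 1999.
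\bibitem{KaneLM} D.~M. Kane, S.~Lovett, and S.~Moran.
Near-optimal linear decision trees for $k$-SUM and related problems. \emph{J. ACM}, 66(3), 2019.
\bibitem{KirkpatrickS} D.~G. Kirkpatrick and R.~Seidel.
Output-size sensitive algorithms for finding maximal vectors. In \emph{Proc. SoCG}, 1985.
\bibitem{Mao} R.~Mao, T.~Cai, R.-H. Li, J.~X. Yu, and J.~Li.
Efficient distance-based representative skyline computation in 2D space. \emph{World Wide Web}, 20(4), 2017.
\bibitem{Megiddo} N.~Megiddo.
Combinatorial optimization with rational objective functions. \emph{Math. Oper. Res.}, 4(4), 1979.
\bibitem{Brunner} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch.
ETH is dead, long live SH. arXiv:2611.02650, 2026.
\bibitem{TaoDLP} Y.~Tao, L.~Ding, X.~Lin, and J.~Pei.
Distance-based representative skyline. In \emph{Proc. ICDE}, 2009.
\bibitem{TaoLong} Y.~Tao et al. Full version of~\cite{TaoDLP}; see the account in~\cite{Cabello}.
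\end{thebibliography}

\end{document}
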